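\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bP}{\boldsymbol\Pi}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1:}\ }

\begin{document}
\title{The exact richness of the Urysohn hierarchy of functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann proved that the total continuous functionals over complete separable metric spaces embed, as functionally closed sets, into the functionals over the Urysohn space $U$. We determine exactly which spaces and which hierarchies have such embeddings.

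A space embeds in this way at a type of level $n\ge1$ if and only if it is quasi-normal and has an admissible representation with a $\bP^1_n$ domain. A typed structure has such an embedding, commuting with application, if and only if its base spaces are Polish and each of its other spaces meets this condition at its own level. Neither fullness nor extensionality is required. A special case is Normann's conjecture on hierarchies with subtypes.

We also show that the level cannot be lowered, that a pseudobase of closed sets is not enough, and that the embeddings cannot in general be computable.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Discussion}
A universal data type is understood when we know which other data types it contains. For ground data we do know this: the closed subspaces of the Urysohn space $U$ are, up to homeomorphism, the Polish spaces.

Normann \cite{Nor} carried the universality of $U$ over to higher types. His main result \cite[Theorem 5.1 and Remark 5.8]{Nor} concerns complete separable metric spaces $X_1,\dots,X_k$. For each type $\sigma$, the space $\sigma(X_1,\dots,X_k)$ of total continuous functionals is homeomorphic to a functionally closed subset of $\sigma(U)=\sigma(U,\dots,U)$, and the embeddings commute with application.

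This provides a supply of subspaces of $\sigma(U)$, but no description of them, and it applies to full hierarchies only. In a model of a programming language we may want a function type to contain just some of the continuous functions. We may want a finer topology on it, as with smooth functions, or we may want it to contain programs, several of which compute the same function. Normann conjectured that his theorem survives if we select a functionally closed set of functions at each function type \cite[Section 6]{Nor}. We will see that all of these variations are possible, and we will find the precise limit.

\subsection{Outline of the paper}
We solve the following two problems.
\begin{enumerate}[$-$]
\item Which spaces are homeomorphic to functionally closed subsets of $\sigma(U)$?
\item Which families of spaces $H_\sigma$, with continuous application maps $H_{\sigma\to\tau}\times H_\sigma\to H_\tau$, are isomorphic to functionally closed substructures of the hierarchy over $U$?
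\end{enumerate}
Let $\Zc_0$ be the class of Polish spaces. For $n\ge1$ let $\Zc_n$ consist of the sequential Hausdorff spaces that have a countable pseudobase of functionally closed sets and an admissible representation with a $\bP^1_n$ domain. Theorem \ref{thm:spaces} says that the answer to the first problem is $\Zc_n$, where $n$ is the level of $\sigma$. Theorem \ref{thm:main} says that the second problem brings no further obstruction: a typed structure embeds if and only if each $H_\sigma$ does.

The classes $\Zc_n$ are introduced in Section \ref{sec:classes}. Sections \ref{sec:urysohn} and \ref{sec:ext} contain what we need about the spaces $\sigma(U)$ and about extending functions. In Section \ref{sec:emb} we prove the two theorems and deduce Normann's conjecture. We also identify his class $zero(\mathcal Q\to U)$. In Section \ref{sec:limits} we show that the results are sharp in several other respects, and we answer the question in \cite[Remark 2.3]{Nor}.

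The main new tool is Lemma \ref{lem:key}. It represents the points of a space as functions on its \emph{gaps}, the consistent sets of approximations that approximate no point. The gaps of a space in $\Zc_n$ can be parametrized by a space in $\Zc_{n-1}$, and this permits an induction on the level.

\subsection{Earlier work}
Both conditions in the definition of $\Zc_n$ have been studied before. Quasi-normal spaces were introduced by Schr\"oder \cite{SchT}, who proved their closure properties and a Tietze theorem for them. Schr\"oder and Selivanov \cite{SS1,SS2} classified $qcb$-spaces by the projective complexity of their representations, and related this classification to the Kleene--Kreisel functionals. The necessity of our conditions follows from these papers. Our contribution is their sufficiency. We know of no earlier characterization of the closed subspaces of $\sigma(U)$ at any positive level.

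Some bound on complexity is to be expected, since de Brecht, Schr\"oder and Selivanov \cite{BSS} showed that there is no universal $qcb_0$-space. Among countably based spaces, Gao, Li and Miao \cite{GLM} recently found a quasi-Polish space that contains all quasi-Polish spaces as closed subspaces.

We borrow several ideas. Section \ref{sec:ext} uses Normann's probabilistic projections \cite{Nor}. The embedding in Lemma \ref{lem:key} pairs a point of a coarser metrizable space with a function that controls convergence. This is in the spirit of Kuratowski's embedding of a $G_\delta$ set as a closed graph, and Schr\"oder \cite{SchN} uses an embedding of the same shape for one particular Polish space. The link between type levels and projective levels goes back to Kleene and Kreisel; see \cite{SS1}.

\section{Some classes of $qcb$'s}\label{sec:classes}

A \emph{pseudobase} for $X$ is a family of subsets with the following property: if $x_j\to x$ and $O$ is an open neighbourhood of $x$, then some member $B\subseteq O$ contains $x$ and almost all $x_j$. Unless we say otherwise, a \emph{space} is a nonempty sequential Hausdorff space with a countable pseudobase, that is, a nonempty Hausdorff $qcb$-space. Every subset of a space is separable, and every nonempty closed subset is again a space.

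Products $X\times Y$ and function spaces $X\to Y$ are formed in the cartesian closed category of $qcb$-spaces. We use the following standard facts; see \cite{SchE} and \cite[Section 2]{Nor}. Convergence in a product is coordinatewise. We have $g_j\to g$ in $X\to Y$ if and only if $g_j(x_j)\to g(x)$ whenever $x_j\to x$. Let $A$ and $B$ range over countable pseudobases for $X$ and $Y$ that are closed under finite unions and intersections. Then the sets $A\times B$ form a pseudobase for $X\times Y$, and the finite intersections of the sets
\[[A,B]=\{g\mid g[A]\subseteq B\}\]
form one for $X\to Y$.

A set is \emph{functionally closed}, or a \emph{zero-set}, if it is the set of zeros of a continuous real function. Zero-sets are closed under finite unions and countable intersections. A \emph{zero-embedding} is a homeomorphism onto a zero-set.

\begin{defi}
A space is \emph{quasi-normal} if it has a countable pseudobase of zero-sets.
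\end{defi}

Separable metric spaces are quasi-normal. When $X$ is quasi-normal we fix such a pseudobase $B_0=X,B_1,B_2,\dots$ and continuous functions $f_i:X\to[0,1]$ with $B_i=f_i^{-1}(0)$. The continuous map
\[f=(f_i)_{i\in\N}:X\to[0,1]^\N\]
is injective, since for $x\ne y$ some $B_i$ contains $x$ and omits $y$. For $\alpha\subseteq\N$ and $l\in\N$ we put
\[B(\alpha,l)=\bigcap\{B_i\mid i\in\alpha,\ i<l\},\]
where the empty intersection is $X$. We identify subsets of $\N$ with points of the Cantor space $2^\N$.

\begin{lemma}\label{lem:qn}
\begin{enumerate}[\rm(a)]
\item Finite products and nonempty closed subspaces of quasi-normal spaces are quasi-normal. If $Y$ is quasi-normal, so is $X\to Y$ for every space $X$.
\item If $Y$ is quasi-normal and the continuous map $e:X\to Y$ has a continuous left inverse $r$, then $e$ is a zero-embedding.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a), which is due to Schr\"oder \cite{SchT}, follows from the description of the pseudobases. If $B$ is a zero-set and $\{a_m\}$ is dense in $A$, then $[A,B]=\bigcap_m\{g\mid g(a_m)\in B\}$ is a zero-set. In (b), the range of $e$ is $\{y\mid f(e(r(y)))=f(y)\}$, where $f:Y\to[0,1]^\N$ is the injection above.
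\end{proof}

An \emph{admissible representation} of $X$ is a continuous surjection $\delta:D\to X$, with $D\subseteq\N^\N$, such that every continuous map from a subset of $\N^\N$ to $X$ equals $\delta\circ F$ for some continuous $F$. We call $X$ \emph{$\Gamma$-representable} if $D$ can be chosen in the pointclass $\Gamma$. All our pointclasses are boldface, and we refer to \cite{Kec} for their basic properties.

Every Polish space has an admissible representation with $D=\N^\N$ \cite{dB}. An admissible representation restricts to an admissible representation of any closed subspace, and of any subspace when $X$ is metrizable. We will use the following result.

\begin{prop}[{\cite[Propositions 4.2(1) and 4.3]{SS2}}]\label{prop:SS}
Let $n\ge1$. If the space $X$ is $\bS^1_n$-representable and the space $Y$ is $\bP^1_n$-representable, then $X\to Y$ is $\bP^1_n$-representable.
\end{prop}

\begin{defi}
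$\Zc_0$ is the class of Polish spaces. For $n\ge1$, $\Zc_n$ is the class of quasi-normal $\bP^1_n$-representable spaces.
\end{defi}

The facts collected so far give the next lemma at once.

\begin{lemma}\label{lem:Z}
\begin{enumerate}[\rm(a)]
\item $\Zc_n\subseteq\Zc_{n+1}$, and $\Zc_n$ is closed under nonempty closed subspaces.
\item If $X\in\Zc_m$ and $Y\in\Zc_n$, then $(X\to Y)\in\Zc_{\max\{m+1,n\}}$.
\item For $n\ge1$, every nonempty $\bP^1_n$ subspace of a Polish space is in $\Zc_n$.\qed
\end{enumerate}
\end{lemma}

\section{The Urysohn hierarchy}\label{sec:urysohn}

The \emph{types} are generated from base types $V_1,\dots,V_k$ by the operation $\sigma\to\tau$. Their \emph{levels} are given by $\lev V_i=0$ and $\lev(\sigma\to\tau)=\max\{\lev\sigma+1,\lev\tau\}$. We write $\sigma(U)$ for the space obtained by interpreting every $V_i$ as $U$. By Lemma \ref{lem:Z}, $\sigma(U)\in\Zc_{\lev\sigma}$.

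We need two facts about $U$. Every separable metric space embeds isometrically into it \cite{Ury}. It is homeomorphic to $l_2$ \cite{Usp}, and hence to $\R^\N$ \cite{And}. Put
\[E_0=\R^\N=(\N\to\R),\qquad E_{n+1}=(E_n\to E_0).\]
These are vector spaces under the pointwise operations, which are continuous. The next lemma is a simple instance of Pe\l czy\'nski's decomposition method.

\begin{lemma}\label{lem:E}
\begin{enumerate}[\rm(a)]
\item $E_n\cong(\N\to E_n)$, and $E_m\times E_n\cong E_n$ for $m\le n$.
\item $\sigma(U)\cong E_{\lev\sigma}$ for every type $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $E_0\cong(\N\to E_0)\cong E_0\times E_0$, and by cartesian closedness the same holds for every $E_n$. Define continuous linear maps $i_m:E_m\to E_{m+1}$ and $r_m:E_{m+1}\to E_m$ by
\[i_0(a)(x)=a,\quad r_0(g)=g(0),\quad i_{m+1}(g)=g\circ r_m,\quad r_{m+1}(G)=G\circ i_m.\]
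Then $r_m\circ i_m$ is the identity. For $m\le n$, composition gives a similar pair $i,r$ between $E_m$ and $E_n$. The map $x\mapsto(r(x),x-i(r(x)))$ is a homeomorphism of $E_n$ onto $E_m\times\ker r$. Hence
\[E_m\times E_n\cong E_m\times E_m\times\ker r\cong E_m\times\ker r\cong E_n.\]

(b) We use induction on $\sigma$. For base types this is $U\cong\R^\N$. A type of level $n\ge1$ has the form $\tau_1\to\cdots\to\tau_p\to V_i$, where the largest level of a $\tau_j$ is $n-1$. By (a), $\prod_j\tau_j(U)\cong E_{n-1}$, so $\sigma(U)\cong(E_{n-1}\to E_0)$.
\end{proof}

\begin{lemma}\label{lem:room}
Every nonempty open subset of $\sigma(U)$ contains the range of a zero-embedding $s:\sigma(U)\to\sigma(U)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:E} we may work in $\N\to E_n$. Let $O$ be open, let $a\in O$, and put $S_l=\{b\mid b(i)=a(i)\text{ for all }i<l\}$. Any choice of points $b_l\in S_l$ converges to $a$, so $S_l\subseteq O$ for some $l$. The map that prefixes $a(0),\dots,a(l-1)$ to a sequence has range $S_l$ and a continuous left inverse. Now use Lemma \ref{lem:qn}(b).
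\end{proof}

\section{An extension theorem}\label{sec:ext}

Schr\"oder \cite{SchT} proved that real functions on a zero-set in a quasi-normal space extend to the whole space. We need the extension to depend continuously on the function. We claim no novelty for this, but we include a proof. It adapts the argument of \cite[Lemma 5.4]{Nor} to an arbitrary pseudobase.

\begin{thm}\label{thm:ext}
Let $Y$ be a nonempty zero-set in a quasi-normal space $X$, and let $E$ be $\R$ or one of the spaces $\tau(U)$. There is a continuous map $\Ext:(Y\to E)\to(X\to E)$ such that $\Ext(g)$ extends $g$ for every $g$.
\end{thm}
\begin{proof}
Each $\tau(U)$ is homeomorphic to a space of the form $T\to\R$. By exchanging arguments, we see that it suffices to treat $E=\R$.

Let $n\ge1$ and $K\subseteq\{0,\dots,n-1\}$. Take the largest $l\le n$ with $Y\cap B(K,l)\ne\emptyset$, and choose a point $\nu_n(K)$ in this set. For $x\in X$ let $p_{n,i}(x)=\max\{0,1-nf_i(x)\}$ and
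\[\mu_n(x)(K)=\prod_{i\in K}p_{n,i}(x)\prod_{i<n,\ i\notin K}(1-p_{n,i}(x)).\]
Then $\mu_n(x)$ is a probability distribution on the sets $K$, continuous in $x$.

\step{Claim} If $x_j\to y\in Y$, $n_j\to\infty$ and $\mu_{n_j}(x_j)(K_j)>0$ for all $j$, then $\nu_{n_j}(K_j)\to y$.

\step{Proof of Claim} Let $O$ be an open neighbourhood of $y$. Choose $B_m\subseteq O$ containing $y$ and almost all $x_j$. For large $j$ we have $n_j>m$ and $p_{n_j,m}(x_j)=1$, so $m\in K_j$. If $i\le m$ and $y\notin B_i$, then $f_i(x_j)\to f_i(y)>0$. So for large $j$ we have $p_{n_j,i}(x_j)=0$ and $i\notin K_j$. It follows that $y\in Y\cap B(K_j,m+1)$ for large $j$, and then
\[\nu_{n_j}(K_j)\in B(K_j,m+1)\subseteq B_m\subseteq O.\]
This proves the claim.\medskip

Let $h:X\to[0,1]$ be continuous with $Y=h^{-1}(0)$. The functions $\theta_n(t)=\max\{0,1-|t-n|\}$, $n\ge1$, have sum $1$ on $[1,\infty)$. Put $\Ext(g)(x)=g(x)$ for $x\in Y$, and otherwise
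\[\Ext(g)(x)=\sum_{n\ge1}\theta_n(1/h(x))\sum_K\mu_n(x)(K)\,g(\nu_n(K)).\]
We must show that $\Ext(g_j)(x_j)\to\Ext(g)(x)$ when $g_j\to g$ and $x_j\to x$. If $x\notin Y$, only finitely many terms are involved near $x$, and each is continuous.

Let $x\in Y$. The indices $j$ with $x_j\in Y$ cause no difficulty, so assume that no $x_j$ is in $Y$. Then $\Ext(g_j)(x_j)$ is a convex combination of values of $g_j$ at points $\nu_n(K)$ with $n>1/h(x_j)-1$ and $\mu_n(x_j)(K)>0$. Among these finitely many points let $y_j$ maximize $|g_j(y_j)-g(x)|$. Since $h(x_j)\to0$, the claim gives $y_j\to x$. Hence
\[|\Ext(g_j)(x_j)-g(x)|\le|g_j(y_j)-g(x)|\to0.\qedhere\]
\end{proof}

\begin{cor}\label{cor:zero}
For maps between quasi-normal spaces the following hold.
\begin{enumerate}[\rm(a)]
\item Compositions and finite products of zero-embeddings are zero-embeddings.
\item If $u:X\to Y$ is a zero-embedding and $v:X\to Y'$ is continuous, then $x\mapsto(v(x),u(x))$ is a zero-embedding.
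\item The map $\Ext$ is a zero-embedding.
\end{enumerate}
\end{cor}
\begin{proof}
(a) If $Y$ is a zero-set in $X$ and $g:Y\to\R$ is continuous, then $g^{-1}(0)=Y\cap\Ext(g)^{-1}(0)$ is a zero-set in $X$. This handles compositions. A product of zero-sets is a zero-set. Being closed, it is sequential, so its subspace topology is that of the $qcb$-product.

(b) The map is the composition of $x\mapsto(v(x),x)$, which has a continuous left inverse, with $\mathrm{id}\times u$.

(c) Restriction to $Y$ is a continuous left inverse.
\end{proof}

\section{Two embedding theorems}\label{sec:emb}

Our first theorem describes the closed subspaces at each type.

\begin{thm}\label{thm:spaces}
Let $\sigma$ be a type of level $n$. For a space $X$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $X$ is homeomorphic to a functionally closed subset of $\sigma(U)$.
\item $X$ is homeomorphic to a closed subset of $\sigma(U)$.
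\item $X\in\Zc_n$.
\end{enumerate}
\end{thm}

A \emph{typed structure} $H$ consists of a space $H_\sigma$ for each type $\sigma$, and continuous maps $H_{\sigma\to\tau}\times H_\sigma\to H_\tau$, written $(a,x)\mapsto a\cdot x$. Nothing else is assumed. In particular, $a$ need not be determined by the function $x\mapsto a\cdot x$.

\begin{thm}\label{thm:main}
For a typed structure $H$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item There are zero-embeddings $\varepsilon_\sigma:H_\sigma\to\sigma(U)$ such that
\[\varepsilon_{\sigma\to\tau}(a)(\varepsilon_\sigma(x))=\varepsilon_\tau(a\cdot x)\]
for all types $\sigma,\tau$, all $a\in H_{\sigma\to\tau}$ and all $x\in H_\sigma$.
\item $H_\sigma\in\Zc_{\lev\sigma}$ for every type $\sigma$.
\end{enumerate}
When these hold, the maps $\varepsilon_{V_i}$ may be any closed embeddings that are not onto. In particular they may be chosen isometric for given complete metrics on the base spaces.
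\end{thm}

The proofs rest on the following notion.

\begin{defi}
Let $X$ be quasi-normal, with the pseudobase $\{B_i\}$ fixed as in Section \ref{sec:classes}, and let $\alpha\subseteq\N$.
\begin{enumerate}[(i)]
\item $\alpha$ is \emph{consistent} if $B(\alpha,l)\ne\emptyset$ for all $l$.
\item $\alpha$ \emph{points to} $x\in X$ if it is consistent and every neighbourhood of $x$ contains some $B(\alpha,l)$.
\item $\alpha$ is \emph{total} if it points to some $x$. It is a \emph{gap} if it is consistent and not total.
\end{enumerate}
\end{defi}

Totality is defined by an existential quantifier over points followed by a universal one over open sets. Admissibility lets us remove both.

\begin{lemma}\label{lem:gaps}
If $n\ge1$ and $X\in\Zc_n$, then the total sets form a $\bP^1_n$ subset of $2^\N$, and the gaps form a $\bS^1_n$ subset.
\end{lemma}
\begin{proof}
Let $\delta:D\to X$ be admissible with $D\in\bP^1_n$. We compare $\delta$ with the representation by enumerations of pseudobase elements, as in \cite{SchE}.

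For $q\in\N^\N$ let $C(q,l)=\bigcap_{m<l}B_{q(m)}$. Put $\rho(q)=x$ if all $C(q,l)$ are nonempty and every neighbourhood of $x$ contains one of them. There is at most one such $x$, since $X$ is Hausdorff. It lies in every $C(q,l)$, since these sets are closed and decreasing. Therefore $\rho$ is continuous on its domain $R$.

By admissibility, $\rho=\delta\circ F$ for a continuous $F:R\to D$. By Kuratowski's theorem \cite[3.8]{Kec}, $F$ extends to a continuous map from a $G_\delta$ set into $\N^\N$, and hence to a Borel map $F:\N^\N\to\N^\N$. For a finite sequence $s$, let $\delta[s]$ be the set of all $\delta(p)$ with $p\in D$ extending $s$. We show that $q\in R$ if and only if
\begin{enumerate}[(i)]
\item $C(q,l)\ne\emptyset$ for all $l$,
\item $F(q)\in D$, and
\item for every $m$ there is an $l$ with $C(q,l)\subseteq\delta[F(q)\res m]$.
\end{enumerate}
If (i)--(iii) hold, then $\rho(q)=\delta(F(q))$ by the continuity of $\delta$. Conversely, let $q\in R$. Then (i) and (ii) hold. Given $m$, choose $l$ such that $F(q')\res m=F(q)\res m$ for all $q'\in R$ extending $q\res l$. For $y\in C(q,l)$, let $q'$ be $q\res l$ followed by an enumeration of $\{i\mid y\in B_i\}$. Then $\rho(q')=y$, so $y=\delta(F(q'))\in\delta[F(q)\res m]$. This gives (iii).

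Condition (i) is closed and (ii) is $\bP^1_n$. Condition (iii) is Borel, because the inclusion depends only on the finite sequences $q\res l$ and $F(q)\res m$. Thus $R$ is $\bP^1_n$.

Let $q_\alpha(i)=i$ for $i\in\alpha$, and $q_\alpha(i)=0$ otherwise. The map $\alpha\mapsto q_\alpha$ is continuous, and $C(q_\alpha,l)=B(\alpha,l)$ since $B_0=X$. So $\alpha$ is total if and only if $q_\alpha\in R$. Finally, consistency is a closed condition.
\end{proof}

The next lemma makes no assumption on complexity. In it we allow $T$ to be empty, in which case $P\to\R$ has one point.

\begin{lemma}\label{lem:key}
Let $X$ be quasi-normal, let $T$ be a separable metric space, and let $\pi:T\to2^\N$ be a continuous map whose range is the set of gaps of $X$. Put $P=T\times\N^\N$. Then there is a zero-embedding of $X$ into $E_0\times(P\to\R)$.
\end{lemma}
\begin{proof}
For $z\in[0,1]^\N$ let $\alpha(z)=\{i\mid z_i=0\}$. Thus $\alpha(f(x))=\{i\mid x\in B_i\}$. Let $Z$ be the set of all $z\in[0,1]^\N$ such that, for every finite $a\subseteq\N$,
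\[a\subseteq\alpha(z)\ \Longrightarrow\ z\in\overline{f\big[\textstyle\bigcap_{i\in a}B_i\big]}.\]
For each $a$ this condition defines the union of an open set and a closed set. So $Z$ is a $G_\delta$ set, and hence Polish. Clearly $f[X]\subseteq Z$.

\step{Claim 1} If $z\in Z\setminus f[X]$, then $\alpha(z)$ is a gap.

\step{Proof of Claim 1} For every $l$, the point $z$ is in the closure of $f[B(\alpha(z),l)]$. In particular $\alpha(z)$ is consistent. If it pointed to $x$, then every closed neighbourhood of $f(x)$ would contain some $f[B(\alpha(z),l)]$, and hence $z$. This would give $z=f(x)$.\medskip

For $z\in Z$, $\alpha\subseteq\N$ and $(t,c)\in P$ define
\[\gamma_l(z,\alpha)=\prod_{i<l,\ i\notin\alpha}z_i,\qquad
G(z,t,c)=\sum_{l=0}^\infty c(l)\,\gamma_l(z,\pi(t))\in[0,\infty].\]
Each $\gamma_l$ is continuous on $Z\times2^\N$, and
\begin{equation}\tag{$*$}
\gamma_l(z,\alpha)>0\iff\alpha(z)\cap\{0,\dots,l-1\}\subseteq\alpha.
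\end{equation}

\step{Claim 2} The function $(x,t,c)\mapsto G(f(x),t,c)$ is finite and continuous on $X\times P$.

\step{Proof of Claim 2} Let $(x_j,t_j,c_j)\to(x,t,c)$. There is an $i\notin\pi(t)$ such that $B_i$ contains $x$ and almost all $x_j$. Otherwise the pseudobase property would make the gap $\pi(t)$ point to $x$. For large $j$ we also have $i\notin\pi(t_j)$. By $(*)$, all terms with $l>i$ vanish in $G(f(x),t,c)$, and for large $j$ they vanish in $G(f(x_j),t_j,c_j)$. The remaining finite sums converge. Finiteness at every point follows by taking a constant sequence.\medskip

We thus have a continuous injection
\[e:X\to Z\times(P\to\R),\qquad e(x)=\big(f(x),\,G(f(x),\cdot,\cdot)\big).\]

\step{Claim 3} The range of $e$ is a zero-set.

\step{Proof of Claim 3} Let $T_0$ be a countable dense subset of $T$, and let $C_0$ be the countable dense set of those $c\in\N^\N$ that are eventually zero. For $c\in C_0$ the function $G(\cdot,\cdot,c)$ is finite and continuous on $Z\times T$. Hence
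\[S=\{(z,g)\mid g(t,c)=G(z,t,c)\text{ for all }(t,c)\in T_0\times C_0\}\]
is a zero-set. It contains the range of $e$.

Let $(z,g)\in S$. By continuity, $g(t,c)=G(z,t,c)$ on all of $T\times C_0$. Suppose that $z\notin f[X]$. By Claim 1, $\alpha(z)=\pi(t)$ for some $t$. By $(*)$ we can choose $c\in\N^\N$ with $c(l)\gamma_l(z,\pi(t))\ge1$ for all $l$. Let $c_m\in C_0$ agree with $c$ below $m$ and be zero from $m$ on. Then $(t,c_m)\to(t,c)$, while $g(t,c_m)\ge m$. This contradicts the continuity of $g$.

So $z=f(x)$ for some $x$. The continuous functions $g$ and $G(f(x),\cdot,\cdot)$ agree on a dense set, and therefore $(z,g)=e(x)$.

\step{Claim 4} If $e(x_j)\to e(x)$, then $x_j\to x$.

\step{Proof of Claim 4} Suppose not. After passing to a subsequence, all $x_j$ lie outside some neighbourhood of $x$. Since $2^\N$ is compact, we can pass to a further subsequence and find $\alpha$ such that $\alpha(f(x_j))$ agrees with $\alpha$ below $j$, for every $j$. Then $x_j\in B(\alpha,j)$, so $\alpha$ is consistent.

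If $\alpha$ pointed to some $x'$, we would have $x_j\to x'$. Then $f(x')=f(x)$, so $x'=x$, which is impossible. Thus $\alpha$ is a gap, say $\alpha=\pi(t)$. By $(*)$ we can choose $c$ with $c(j)\gamma_j(f(x_j),\alpha)\ge j$ for all $j$. Then $G(f(x_j),t,c)\ge j$. But $e(x_j)\to e(x)$ implies that these numbers converge to the real number $G(f(x),t,c)$. This contradiction proves the claim.\medskip

The range of $e$ is closed, hence sequential, so Claim 4 shows that $e^{-1}$ is continuous. Thus $e$ is a zero-embedding. The Polish space $Z$ is homeomorphic to a closed subset of $E_0$, and Corollary \ref{cor:zero}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaces}]
Clearly (1) implies (2), and (2) implies (3) by Lemma \ref{lem:Z}. By Lemma \ref{lem:E}(b), it remains to show that every $X\in\Zc_n$ has a zero-embedding into $E_n$. We use induction on $n$. The case $n=0$ is classical.

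Let $n\ge1$. By Lemma \ref{lem:gaps}, the set of gaps of $X$ is the projection of a set $T\subseteq2^\N\times\N^\N$ which is closed if $n=1$ and $\bP^1_{n-1}$ if $n>1$. Lemma \ref{lem:key} gives a zero-embedding of $X$ into $E_0\times(P\to\R)$, where $P=T\times\N^\N$.

The space $P\to\R$ is a retract of $E_n$. This is trivial if $P$ is empty. Otherwise $P\in\Zc_{n-1}$ by Lemma \ref{lem:Z}, so by the induction hypothesis we may regard $P$ as a zero-set in $E_{n-1}$. By Theorem \ref{thm:ext}, $P\to\R$ is then a retract of $E_{n-1}\to\R$, which is a retract of $E_n$.

It follows that $E_0\times(P\to\R)$ is a retract of $E_0\times E_n\cong E_n$. Lemma \ref{lem:qn}(b) and Corollary \ref{cor:zero}(a) finish the induction step.
\end{proof}

To embed a whole structure we use two disjoint parts of the domain $\sigma(U)$. On one part, the image of $a$ behaves as application requires. On the other it holds a code for $a$ itself.

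\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:spaces}, (1) implies (2). Assume (2). We construct the zero-embeddings $\varepsilon_\sigma$ by recursion on $\sigma$, in such a way that none of them is onto.

At the base types we take any closed embeddings that are not onto. To get an isometric one, add a point to the complete metric space $H_{V_i}$, embed the larger space isometrically into $U$, and restrict.

Let $\rho=\sigma\to\tau$, and suppose that $\varepsilon_\sigma$ and $\varepsilon_\tau$ are given. The complement of the range of $\varepsilon_\sigma$ is open and nonempty. By Lemma \ref{lem:room} it contains the range of a zero-embedding $s:\sigma(U)\to\sigma(U)$. The zero-set
\[Y=\varepsilon_\sigma[H_\sigma]\cup s[\sigma(U)]\]
is a union of two disjoint closed sets. So $g\mapsto(g\circ\varepsilon_\sigma,\,g\circ s)$ is a homeomorphism
\[\Phi:(Y\to\tau(U))\longrightarrow(H_\sigma\to\tau(U))\times\rho(U).\]
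Theorem \ref{thm:spaces} gives a zero-embedding $u:H_\rho\to\rho(U)$, and by Lemma \ref{lem:room} we may assume that $u$ is not onto. Define the continuous map $v:H_\rho\to(H_\sigma\to\tau(U))$ by $v(a)(x)=\varepsilon_\tau(a\cdot x)$. With $\Ext:(Y\to\tau(U))\to\rho(U)$ from Theorem \ref{thm:ext}, put
\[\varepsilon_\rho(a)=\Ext\big(\Phi^{-1}(v(a),u(a))\big).\]
This is a zero-embedding by Corollary \ref{cor:zero}. It is not onto, since $u$ is not onto and $\Ext$ is injective. Finally,
\[\varepsilon_\rho(a)(\varepsilon_\sigma(x))=v(a)(x)=\varepsilon_\tau(a\cdot x).\qedhere\]
\end{proof}

Normann's theorem is the case where every $H_{\sigma\to\tau}$ is the full function space. His conjecture is contained in the following corollary, where the selected sets need only be closed.

\begin{cor}
Let each $H_{V_i}$ be a complete separable metric space and, recursively, let $H_{\sigma\to\tau}$ be any nonempty closed subset of $H_\sigma\to H_\tau$. Then there are zero-embeddings $H_\sigma\to\sigma(U)$ that commute with application and are isometric at the base types.
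\end{cor}
\begin{proof}
By Lemma \ref{lem:Z} and induction, $H_\sigma\in\Zc_{\lev\sigma}$ for all $\sigma$.
\end{proof}

Let $\mathcal Q$ be the class of spaces with a countable pseudobase of closed sets. In \cite[Section 6]{Nor}, $zero(\mathcal Q\to U)$ denotes the class of spaces that have a zero-embedding into $Y\to U$ for some $Y\in\mathcal Q$.

\begin{cor}
$zero(\mathcal Q\to U)$ is the class of quasi-normal spaces, and $Y$ can always be chosen separable and metrizable.
\end{cor}
\begin{proof}
Every member of the class is quasi-normal by Lemma \ref{lem:qn}(a). For the converse, apply Lemma \ref{lem:key} with $T$ the set of gaps, and let $Y$ be $P$ with an isolated point added. Then $E_0\times(P\to\R)$ is a retract of $E_0\times(P\to E_0)\cong(Y\to U)$.
\end{proof}

\begin{remark}
By the claim in the proof of Theorem \ref{thm:ext}, each $\varepsilon_\sigma$ is part of a probabilistic embedding-projection pair in the sense of \cite[Definition 5.2]{Nor}. So this additional feature of Normann's construction is retained.
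\end{remark}

\section{The limits of the embedding theorems}\label{sec:limits}

We first consider incomplete metric spaces. Part (a) of the next lemma is essentially \cite[Proposition 4.2(4)]{SS2}. In part (b) the embedding need not have a closed range.

\begin{lemma}\label{lem:metric}
Let $M$ be a nonempty separable metric space with completion $\overline M$, and let $n\ge1$.
\begin{enumerate}[\rm(a)]
\item $M\in\Zc_n$ if and only if $M$ is $\bP^1_n$ in $\overline M$.
\item $M\to\R$ embeds topologically into $E_n$ if and only if $M$ is $\bS^1_n$ in $\overline M$. If it embeds into $E_0$, then $M$ is Borel in $\overline M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ``if'' directions of the two equivalences follow from Section \ref{sec:classes} and Theorem \ref{thm:spaces}. For the remaining assertions, let $\{a_m\}$ be dense in $M$.

(a) Let the $B_i$, $i\ge1$, be the closed balls in $M$ with centres among the $a_m$ and positive rational radii. For $z\in\overline M$, let $\alpha_z$ consist of those $i$ for which $z$ is in the corresponding open ball of $\overline M$. The map $z\mapsto\alpha_z$ is Borel. If $z\in M$, then $\alpha_z$ points to $z$. If $\alpha_z$ points to $x$, then $x\in B_i$ for all $i\in\alpha_z$, so $z=x\in M$. Now use Lemma \ref{lem:gaps}.

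(b) For $z\in\overline M$ and $j\in\N$, let $m(z,j)$ be the least $m$ with $d(z,a_m)<2^{-j-1}$. This is a Borel function of $z$. Define $b_{z,j}:M\to\R$ by
\[b_{z,j}(x)=\max\{0,1-2^jd(x,a_{m(z,j)})\}.\]
If $z\in M$, then $b_{z,j}(z)\ge1/2$ for all $j$. If $z\notin M$, every point of $M$ has a neighbourhood on which almost all $b_{z,j}$ vanish. So for any topological embedding $e$ of $M\to\R$,
\[z\notin M\iff e(b_{z,j})\to e(0).\]
Note that $e(b_{z,j})$ depends only on $j$ and $m(z,j)$. If $e$ maps into the metrizable space $E_0$, the right-hand side is therefore Borel in $z$. If $e$ maps into $E_n$, let $\{B_i\}$ be the pseudobase of $E_n$ and put
\[\alpha_z=\{i\mid B_i\text{ contains }e(0)\text{ and almost all }e(b_{z,j})\}.\]
Again $z\mapsto\alpha_z$ is Borel. Every $B(\alpha_z,l)$ contains $e(0)$, so $\alpha_z$ can point only to $e(0)$. It does so exactly when $e(b_{z,j})\to e(0)$. By Lemma \ref{lem:gaps}, $\overline M\setminus M$ is $\bP^1_n$.
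\end{proof}

It follows that the level cannot be lowered, even if arbitrary embeddings are allowed. For related non-collapse results on the Kleene--Kreisel spaces, see \cite{SS1,BSS}.

\begin{cor}
$\sigma(U)$ embeds topologically into $\tau(U)$ if and only if $\lev\sigma\le\lev\tau$. The two spaces are homeomorphic if and only if the levels are equal.
\end{cor}
\begin{proof}
By Lemma \ref{lem:E} it suffices to show that $E_{n+1}$ does not embed into $E_n$. Choose a $\bS^1_{n+1}$ set $M\subseteq\N^\N$ that is not $\bS^1_n$, or not Borel if $n=0$. Then $M\to\R$ embeds into $E_{n+1}$ and not into $E_n$.
\end{proof}

We can also say exactly how far completeness can be relaxed in Normann's theorem when the types are treated one at a time.

\begin{cor}
Let $M$ be a nonempty separable metric space. Then $\sigma(M,\R)$ has a zero-embedding into $\sigma(U)$ for every type $\sigma$ of positive level if and only if $M$ is Borel in its completion.
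\end{cor}
\begin{proof}
If $M$ is Borel, it is both $\bS^1_1$- and $\bP^1_1$-representable. By Lemma \ref{lem:qn}, Proposition \ref{prop:SS} and induction, $\sigma(M,\R)\in\Zc_{\lev\sigma}$ whenever $\lev\sigma\ge1$, and Theorem \ref{thm:spaces} applies.

Conversely, suppose that $M\to\R$ and $\R\to M$ have zero-embeddings into $E_1$. Since $M$ is a retract of $\R\to M$, it is in $\Zc_1$. By Lemma \ref{lem:metric}, $M$ is both analytic and coanalytic, and so it is Borel by Souslin's theorem.
\end{proof}

Normann \cite[Remark 2.3]{Nor} left open whether every space in $\mathcal Q$ is quasi-normal. The next example shows that this is false, and that $\mathcal Q$ cannot replace quasi-normality in Theorem \ref{thm:spaces}.

\begin{example}
The space $X=(\N^\N\to\N)$ is in $\Zc_1$, and Schr\"oder \cite{SchR} proved that it is not regular. So there are a closed set $F$ and a point $x_0\notin F$ that cannot be separated by open sets. Every continuous real function that vanishes on $F$ then vanishes at $x_0$.

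Let $Y$ be the quotient space obtained by gluing two copies of $X$ along $F$. Let $\iota_0,\iota_1:X\to Y$ be the two inclusions and $p:Y\to X$ the projection. As a quotient of a sequential space, $Y$ is sequential. It is Hausdorff, because $p$ is continuous and the two sets $O_k=\iota_k[X\setminus F]$ are disjoint and open.

As $B$ ranges over a countable closed pseudobase for $X$, the closed sets $p^{-1}[B]$, $\iota_0[B]$ and $\iota_1[B]$ form a pseudobase for $Y$. Indeed, let $y_j\to y\in O$ with $O$ open. If $p(y)\in F$, choose $B\subseteq\iota_0^{-1}[O]\cap\iota_1^{-1}[O]$ containing $p(y)$ and almost all $p(y_j)$, and use $p^{-1}[B]$. If $y\in O_k$, then almost all $y_j$ are in $O_k$. In this case choose such a $B$ inside $\iota_k^{-1}[O]$, and use $\iota_k[B]$. Thus $Y\in\mathcal Q$.

The space $Y$ is also $\bP^1_1$-representable. Let $\delta$ be an admissible representation of $X$ with $\bP^1_1$ domain. For $t\in\N^\N$, let $(q,t)$ name $\iota_k(\delta(q))$, where $k$ is the parity of the first nonzero entry of $t$. We allow $t=0$ only when $\delta(q)\in F$, and then $k$ is immaterial. This representation is continuous and has a $\bP^1_1$ domain. To lift a continuous map $\nu$ from a subset of $\N^\N$ to $Y$, lift $p\circ\nu$ through $\delta$ to obtain $q$. At the argument $s$, put $t(l)=2+k$ if $\nu$ maps all arguments extending $s\res l$ into $O_k$, and $t(l)=0$ if there is no such $k$. So the representation is admissible.

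If $g:Y\to\R$ is continuous, then $g\circ\iota_0-g\circ\iota_1$ vanishes on $F$, and hence at $x_0$. Thus no continuous real function separates the distinct points $\iota_0(x_0)$ and $\iota_1(x_0)$, and $Y$ is not quasi-normal.
\end{example}

Like Normann's proof, ours is not effective. This is unavoidable, already for full hierarchies over effective metric spaces. Computability below refers to the Cauchy representations and the usual representations of function spaces.

\begin{example}\label{ex:comp}
We use the space from \cite[Example 4.1]{Nor}. Let $A\subseteq\N$ be computably enumerable and not computable, and let $u_n$ be the $n$th unit vector of $l_\infty$. Let $X$ consist of $0$, the segments $[0,3]u_n$ for $n\in A$, and the segments $[1,3]u_n$ for $n\notin A$. This is a complete effective metric space in which $0$ and the points $2u_n$ are uniformly computable. We show that there is no computable injection
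\[e:\big((X\to\N)\to\N\big)\longrightarrow\big((U\to U)\to U\big).\]

The functionals $F_n(g)=|g(0)-g(2u_n)|$ form a computable sequence. If $n\in A$, then $0$ and $2u_n$ are joined by a segment, so $F_n=0$. If $n\notin A$, then $[1,3]u_n$ is clopen in $X$, so $F_n\ne0$. By \cite[Corollary 4.12]{Nor} there is a computable dense sequence $\{h_m\}$ in $U\to U$. Given $e$, we would have
\[n\notin A\iff\exists m\ \ d_U\big(e(F_n)(h_m),\,e(0)(h_m)\big)>0.\]
The right-hand side is computably enumerable, so $A$ would be computable.
\end{example}

\section{Conclusions and further research}

Above the base types, there are just two obstructions to embedding a typed structure as a functionally closed part of the Urysohn hierarchy. A space may lack a pseudobase of zero-sets, or its representation may be too complex for its level. The application maps contribute no obstruction of their own.

Example \ref{ex:comp} shows that an effective version needs further hypotheses, and we have not found a necessary and sufficient one. One place where our proof uses noncomputable information is in deciding which finite intersections of pseudobase elements are nonempty, and in choosing points in them. It would be of interest to know how much of this information can be recovered from a computable embedding.

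\end{document}
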